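# An entropy inequality for elliptic measure and the sharp form of Escauriaza's perturbation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an arbitrary open set, we bound the relative entropy of the elliptic measures of two divergence form operators by a Green potential of the squared difference of their coefficients. In uniform domains with the capacity density condition, we deduce a local bound for the mean oscillation of $\log(d\omega_1/d\omega_0)$ with the optimal linear rate. This strengthens the theorem of Milakis, Pipher and Toro. It needs no symmetry, smallness, exterior corkscrews or surface measure. We also show that $L^p$ solvability of the Dirichlet problem, for some $p$, survives large Carleson perturbations without any connectivity assumption.

## 1. Introduction

Throughout, $n\ge3$, $\Omega\subsetneq\mathbb R^n$ is open, and $\delta(X)=\operatorname{dist}(X,\partial\Omega)$. For $Q\in\partial\Omega$ put $\Delta(Q,r)=B(Q,r)\cap\partial\Omega$ and $T(Q,r)=B(Q,r)\cap\Omega$.

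An *operator* is $L=-\operatorname{div}A\nabla$, where $A$ is real and measurable, $A\xi\cdot\xi\ge\lambda|\xi|^2$ and $|A|\le1/\lambda$. Symmetry is not assumed. Given operators $L_0,L_1$ with elliptic measures $\omega_i^X$ and Green functions $G_i$, set
$$E=A_1-A_0,\qquad a(X)=\|E\|_{L^\infty(B(X,\delta(X)/2))},\qquad V=a^2/\delta^2 .$$
If $\partial\Omega$ is Ahlfors regular, with $\sigma=\mathcal H^{n-1}|_{\partial\Omega}$, define the local and global Carleson norms
$$\gamma_\sigma(Q,s)^2=\sup_{B(Q',r)\subset B(Q,s)}\frac1{\sigma(\Delta(Q',r))}\int_{T(Q',r)}\frac{a^2}{\delta},\qquad \|a\|_\sigma=\sup_{Q,s}\gamma_\sigma(Q,s).$$
For a fixed pole and a surface ball $\Delta$, let $k_i=d\omega_i/d\sigma$ and $\hat k_i=k_i\,\sigma(\Delta)/\omega_i(\Delta)$. Let $\|\cdot\|_{p,\Delta}$ be the norm of $L^p(\Delta,\sigma/\sigma(\Delta))$.

### 1.1. Previous results

In Lipschitz domains, Dahlberg [D] showed that vanishing Carleson perturbations preserve the reverse Hölder classes $B_p(\sigma)$. Fefferman, Kenig and Pipher [FKP] showed that finite Carleson perturbations preserve $A_\infty(\sigma)$. Escauriaza [E] showed that vanishing perturbations preserve $\log k\in\mathrm{VMO}$.

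The main theorem of Milakis, Pipher and Toro [MPT] extends Escauriaza's result to chord arc domains. For symmetric operators, with $\|a\|_\sigma$ small and $\omega_0\in B_{q_0}(\sigma)$ for a large $q_0$, it gives on $\Delta=\Delta(Q,r)$
$$\|\hat k_1\|_{2,\Delta}\le\|\hat k_0\|_{2,\Delta}+Cr^{\beta_1}+C\sup_{Q'}\gamma_\sigma(Q',r^{\beta_2}).\tag{1.1}$$

The strongest later results known to me are the following.

* **Rougher domains.** The $A_\infty$ and $B_p$ theory holds in 1-sided chord arc domains [CHM, CHMT]. Akman, Hofmann, Martell and Toro [AHMT] extended it to uniform domains with the capacity density condition; see also [CDMT, FP]. There a finite Carleson norm gives $\omega_1\in A_\infty(\omega_0)$, and a small one gives $\omega_1\in B_p(\omega_0)$. These theorems do not give small BMO or VMO conclusions.
* **VMO and small constants.** Such conclusions are known for Hölder coefficients in vanishing chord arc domains [BTZ1], and for Dahlberg–Kenig–Pipher operators with vanishing or small norm [BTZ2, BES]. The vanishing Carleson condition is not necessary for VMO [X].
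* **No connectivity.** Cao, Hidalgo-Palencia and Martell [CHPM] proved that Carleson perturbations preserve the existence of a corona decomposition for elliptic measure. This property is strictly weaker than $L^p$ solvability.

### 1.2. New results

A domain is *uniform* if it satisfies the interior corkscrew and Harnack chain conditions. The *capacity density condition* (CDC) is $\operatorname{cap}(\overline B(Q,r)\setminus\Omega)\gtrsim r^{n-2}$ for $Q\in\partial\Omega$ and $r<\operatorname{diam}\partial\Omega$. It follows from Ahlfors regularity.

Fix $X_0\in\Omega$, write $\omega_i=\omega_i^{X_0}$, and define
$$\gamma(Q,s)^2=\sup_{B(Q',r)\subset B(Q,s)}\frac1{\omega_0(\Delta(Q',r))}\int_{T(Q',r)}G_0(X_0,\cdot)\,V,\qquad \eta(Q,r)=\sum_{k\ge0}2^{-k\beta}\gamma(Q,2^kr).$$

**Theorem A.** *Let $\Omega$ be a bounded uniform domain with the CDC. There are $\beta,c,C>0$, depending only on $n$, $\lambda$, the uniformity and CDC constants, and $\operatorname{diam}\Omega/\delta(X_0)$, such that the following holds.*

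*Suppose $\gamma_*=\sup\gamma<\infty$. Let $h=d\omega_1/d\omega_0$ and $h_\Delta=\omega_1(\Delta)/\omega_0(\Delta)$. For every $\Delta=\Delta(Q,r)$, with $\eta=\eta(Q,r)$,*
$$\frac1{\omega_0(\Delta)}\int_\Delta\Big|\log\frac h{h_\Delta}\Big|\,d\omega_0\le C(\eta+\eta^2).\tag{1.2}$$
*If $\eta\le c$, then also*
$$\omega_0\{z\in\Delta:|\log(h(z)/h_\Delta)|>\tau\}\le Ce^{-c\tau/\eta}\,\omega_0(\Delta)\qquad(\tau>0).\tag{1.3}$$
*In particular, $\|\log h\|_{\mathrm{BMO}(\omega_0)}\le C(\gamma_*+\gamma_*^2)$. If moreover $\sup_Q\gamma(Q,s)\to0$ as $s\to0$, then $\log h\in\mathrm{VMO}(\omega_0)$.*

Define $\eta_\sigma$ as $\eta$, with $\gamma_\sigma$ in place of $\gamma$.

**Corollary B.** *Let $\Omega$ be a bounded uniform domain with Ahlfors regular boundary. Suppose $\omega_0\in B_p(\sigma)$ for some $1<p<\infty$, and $\|a\|_\sigma<\infty$. For $\Delta=\Delta(Q,r)$ and $\eta_\sigma=\eta_\sigma(Q,r)$,*
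$$\|\log\hat k_1-\log\hat k_0\|_{1,\Delta}\le C(\eta_\sigma+\eta_\sigma^2),\tag{1.4}$$
$$\|\hat k_1-\hat k_0\|_{p,\Delta}\le C\eta_\sigma\qquad\text{if }\eta_\sigma\le c.\tag{1.5}$$
*Here $c,C$ also depend on $p$ and on the $B_p$ and Ahlfors constants. In particular, every vanishing Carleson perturbation has $\log k_1-\log k_0\in\mathrm{VMO}(\sigma)$, whether or not $\log k_0\in\mathrm{VMO}(\sigma)$.*

When $r\le\delta(X_0)=1$ we have $\eta_\sigma(Q,r)\lesssim\gamma_\sigma(Q,\sqrt r)+r^{\beta/2}\|a\|_\sigma$. So (1.5) with $p=2$ implies (1.1), under weaker hypotheses.

The conclusion is also stronger, even for perturbations of the Laplacian in a ball. Since $\|\hat k\|_{2,\Delta}^2=1+\|\hat k-1\|_{2,\Delta}^2$, estimate (1.1) controls the increase in oscillation only by the *square root* of its error term. Estimate (1.5) is linear, and this rate is optimal (§5).

The main tool needs no geometry at all. Put
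$$U_i(X)=\int_\Omega G_i(X,Y)V(Y)\,dY,\qquad M_i=\sup_\Omega U_i.$$
Let $D(\mu\|\mu')=\int\log\frac{d\mu}{d\mu'}\,d\mu$ be the relative entropy, equal to $+\infty$ unless $\mu\ll\mu'$.

**Theorem C.** *Let $\Omega\subsetneq\mathbb R^n$ be any open set and $X\in\Omega$. The following hold with $c,C$ depending only on $n$ and $\lambda$.*

*(a) $D(\omega_0^X\|\omega_1^X)\le CU_0(X)$.*

*(b) If $b>0$ and $b(1+b)M_0\le c$, then $\|d\omega_0^X/d\omega_1^X\|_{L^{1+b}(\omega_1^X)}\le1+CbU_0(X)$.*

*(c) If $M_0<\infty$, then $U_1(X)\le Ce^{CM_0}U_0(X)$.*

*(d) If $M_0<\infty$, then $\omega_0^X$ and $\omega_1^X$ are mutually absolutely continuous. With $\nu=1+C\sqrt{M_0}\,e^{CM_0}$, every Borel $F\ge0$ satisfies*
$$\int F\,d\omega_1^X\le C\Big(\int F^\nu\,d\omega_0^X\Big)^{1/\nu}.$$

Let $\mathcal Nu(z)=\sup\{|u(X)|:X\in\Omega,\ |X-z|<2\delta(X)\}$. We say that $L$ satisfies $(D)_p$ if $u(X)=\int f\,d\omega^X$ obeys $\|\mathcal Nu\|_{L^p(\sigma)}\lesssim\|f\|_{L^p(\sigma)}$ for all $f\in C_c(\partial\Omega)$.

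**Theorem D.** *Let $\Omega$ be an open set with Ahlfors regular boundary, such that $\Omega$ is bounded or $\partial\Omega$ is unbounded. Suppose $L_0$ satisfies $(D)_p$ for some $1<p<\infty$, and $\|a\|_\sigma<\infty$. Then $L_1$ satisfies $(D)_{\nu p}$ with*
$$\nu=1+C\|a\|_\sigma\, e^{C\|a\|_\sigma^2}.$$
*Here $C$ depends only on $n,\lambda,p$ and the Ahlfors and $(D)_p$ constants.*

In corkscrew open sets, $(D)_p$ for some $p$ is equivalent to the weak-$A_\infty$ property of elliptic measure (see [HL]). So weak-$A_\infty$ is stable under Carleson perturbations of any size. Consequently the geometric characterization of $L^p$ solvability for the Laplacian in [AHMMT] extends, for sets as in Theorem D, to all its Carleson perturbations.

**Sources of the ideas.** Theorem C was suggested by Girsanov's formula and by Kazamaki's theory of BMO martingales [K]. Its proof uses Moser's logarithmic and power test functions and no probability. Section 4 combines it with Dahlberg's interpolation $A_0+tE$ and the mean zero data used in [E, MPT]. The potential estimate in §3 is in the spirit of [MPoT].

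## 2. Arbitrary open sets: proof of Theorem C

Constants in this section depend only on $n$ and $\lambda$. Throughout the paper, $\alpha>0$ denotes a small structural exponent, which may be decreased finitely many times. We freely use the maximum principle and the Caccioppoli, Harnack and De Giorgi–Nash estimates [GT]. Passing to the component of $X$, we assume that $\Omega$ is connected.

### 2.1. Setup

Let $H$ be the completion of $C_c^\infty(\Omega)$ in the norm $\|\nabla\cdot\|_2$, and let $\mathcal D=\mathbb R+C_c^\infty(\mathbb R^n)$. For $f\in\mathcal D$, let $Pf$ be the solution of $Lu=0$ with $u-f\in H$. Then $Pf(X)=\int f\,d\omega^X$. Here $\omega^X$ is a probability measure on $\partial\Omega$, with the point $\infty$ adjoined if $\Omega$ is unbounded.

We use the following form of the chain rule. If $\Phi$ is smooth near the closed range of bounded functions $(u_1,\dots,u_l)$, with $u_j-f_j\in H$ and $f_j\in\mathcal D$, then $\Phi(u_1,\dots,u_l)$ has boundary values $\Phi(f_1,\dots,f_l)$ in the sense of $H$. This justifies all the test functions below.

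The Green function [GW, HK] satisfies $G(X,Y)\lesssim|X-Y|^{2-n}$. The reverse inequality holds for $|X-Y|\le0.9\,\delta(X)$.

Fix $X$ and put $d=\delta(X)$ and $B_*=B(X,d/8)$. For $\rho<d/100$, let $\langle\cdot\rangle_\rho$ denote the average over $B(X,\rho)$, and let $\psi(Y)=\langle G(\cdot,Y)\rangle_\rho$. Then $\psi\in H\cap L^\infty$ and
$$\int A\nabla\varphi\cdot\nabla\psi=\langle\varphi\rangle_\rho\qquad(\varphi\in H).\tag{2.1}$$
Moreover $\psi(Y)\lesssim(\rho+|X-Y|)^{2-n}$, and $\psi\gtrsim d^{2-n}$ on $2B_*$.

**Truncation.** Let $K_j$ be a compact exhaustion of $\Omega$, and replace $A_1$ by $A_{1,j}=A_0+E1_{K_j}$. The corresponding functions $V_j$ are bounded, compactly supported in $\Omega$, and increase to $V$.

Since $A_{1,j}\to A_1$ boundedly and pointwise, energy and interior estimates give
$$P_{1,j}f(X)\to P_1f(X),\qquad \int G_{1,j}(X,\cdot)V_k\to\int G_1(X,\cdot)V_k\tag{2.2}$$
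for $f\in\mathcal D$ and each fixed $k$.

### 2.2. Local estimates

Call $B=B(Y,\delta(Y)/80)$ a *Whitney ball*. On it, $a\ge\|E\|_{L^\infty(B)}$. Any subset of $\Omega$ can be covered, with bounded overlap, by Whitney balls centred in that subset.

If $g>0$ is a solution of any operator in $4B$, the Caccioppoli and Harnack inequalities give
$$\int_B|E|^2\frac{|\nabla g|^2}{g}\lesssim\int_B gV.\tag{2.3}$$

Next suppose $L'v=F$ in $2B_*$ for some operator $L'$, and put
$$K=\Big(d^{2-n}\int_{2B_*}|\nabla v|^2\Big)^{1/2}+d^2\|F\|_{L^\infty(2B_*)}.$$
Then, uniformly in $\rho$,
$$\int_{B(X,s)}|\nabla v||\nabla\psi|\lesssim(s/d)^\alpha K\qquad(0<s\le d/8).\tag{2.4}$$
Indeed, the De Giorgi–Nash, Poincaré and Caccioppoli inequalities give $\int_{B(X,s)}|\nabla v|^2\lesssim s^{n-2}(s/d)^{2\alpha}K^2$. Also
$$\int_{B(X,s)\setminus B(X,s/2)}|\nabla\psi|^2\lesssim s^{2-n}.$$
This follows from Caccioppoli's inequality if $s\ge8\rho$, and from (2.1) with $\varphi=\psi$ otherwise. Summing over dyadic annuli proves (2.4). The same proof works with $G(X,\cdot)$ in place of $\psi$.

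**Lemma 1.** *Let $\theta\in\{0,1\}$ and $0\le q\le1$, and let $v>0$ solve $L_1v+\theta Vv=0$ in $\Omega$. Let $\psi$ be the averaged Green function of $L_0$, and put*
$$\xi=\nabla\log v,\qquad I=\int\psi v^q|\xi|^2,\qquad J=\int\psi v^qV.$$
*Then*
$$\int v^q|E||\xi||\nabla\psi|\lesssim\sqrt{IJ}+\theta\,v(X)^qU_0(X).$$

*Proof.* Since $V\lesssim\delta^{-2}$, Harnack's inequality shows that $v$ is comparable to a constant on each Whitney ball and on $2B_*$.

If $Y\notin B_*$, then $\delta(Y)\le9|X-Y|$, so $B(Y,\delta(Y)/20)$ misses $B(X,\rho)$. Thus (2.3) applies to $\psi$ and gives
$$\int_{\Omega\setminus B_*}v^q|E|^2\frac{|\nabla\psi|^2}\psi\lesssim J.$$
By Cauchy–Schwarz, the integral over $\Omega\setminus B_*$ is $\lesssim\sqrt{IJ}$.

By (2.4) with $F=-\theta Vv$, the integral over $B_*$ is
$$\lesssim v(X)^q\|E\|_{L^\infty(B_*)}\Big[\Big(\int_{2B_*}\psi|\xi|^2\Big)^{1/2}+\theta\sup_{2B_*}a^2\Big].$$
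On $B_*$ we have $a\ge\|E\|_{L^\infty(B_*)}$. Hence $v(X)^q\|E\|^2_{L^\infty(B_*)}\lesssim J$, which handles the first term.

For the second term, note that $\sup_{2B_*}a\le\|E\|_{L^\infty(B(X,7d/8))}$. On each ball $B'=B(Y,d/100)$ with $Y\in B(X,7d/8)$, we have $a\ge\|E\|_{L^\infty(B')}$ and $G_0(X,\cdot)\gtrsim d^{2-n}$. Therefore $\sup_{2B_*}a^2\lesssim U_0(X)$. Finally, $|E|\le2/\lambda$. ∎

### 2.3. Proof of (a) and (c)

First suppose that $E$ has compact support in $\Omega$. Then $U_0\in H$ is bounded and continuous, and $L_0U_0=V$.

Take either $\theta=0$ and $\phi\in\mathcal D$, or $\theta=1$ and $\phi=0$. Let $v$ solve
$$L_1v+\theta Vv=0,\qquad v-e^\phi\in H.$$
By the maximum principle and Harnack's inequality on $\operatorname{supp}V$, the function $v$ lies between two positive constants.

Use the notation of Lemma 1 with $q=0$. Testing the equation with $\psi/v$ gives
$$\int A_1\xi\cdot\nabla\psi=\int\psi\,A_1\xi\cdot\xi-\theta J.$$
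Apply (2.1) to $\log v-P_0\phi\in H$. By Lemma 1,
$$\begin{aligned}\langle\log v-P_0\phi\rangle_\rho&=\int A_0\xi\cdot\nabla\psi=\int\psi\,A_1\xi\cdot\xi-\theta J-\int E\xi\cdot\nabla\psi\\&\ge\lambda I-J-C\sqrt{IJ}-CU_0(X)\ \ge\ -C\big(J+U_0(X)\big).\end{aligned}$$
As $\rho\to0$, we have $J=\langle U_0\rangle_\rho\to U_0(X)$. Hence, for every $X$,
$$\log v(X)\ge P_0\phi(X)-CU_0(X).\tag{2.5}$$

For $\theta=0$ this says
$$\int\phi\,d\omega_0^X-\log\int e^\phi\,d\omega_1^X\le CU_0(X)\qquad(\phi\in\mathcal D).$$
By (2.2), this holds for general $E$. The functions of $\mathcal D$ are dense in the continuous functions on the compactified boundary. So the supremum of the left side is $D(\omega_0^X\|\omega_1^X)$, by the Donsker–Varadhan formula [DV]. This proves (a).

For $\theta=1$, (2.5) says $v\ge e^{-CU_0}$. Since $1-v\in H$ and $L_1(1-v)=Vv$,
$$e^{-CM_0}U_1(X)\le\int G_1(X,\cdot)\,Vv=1-v(X)\le CU_0(X).$$
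For general $E$, this gives $\int G_{1,j}(X,\cdot)V_k\le Ce^{CM_0}U_0(X)$ for $j\ge k$. Let $j\to\infty$ and then $k\to\infty$ to obtain (c).

### 2.4. Proof of (b) and (d)

Let $q=b/(1+b)$, so that $q/(1-q)=b$. We show that
$$P_0(f^q)(X)\le\big(1+CbU_0(X)\big)\,(P_1f(X))^q\qquad(f\in\mathcal D,\ \inf f>0).\tag{2.6}$$
By approximation, (2.6) extends to all Borel $f\ge0$. Since $1/q$ and $1+b$ are conjugate exponents, (b) then follows by duality.

By (2.2), we may assume that $E$ has compact support. Write $U=U_0$ and $M=M_0$, and assume $M>0$. Let $\kappa=C_1b$, with $C_1$ chosen below, and put
$$m(t)=1+\kappa\Big(t-\frac{t^2}{4M}\Big).$$
Choose $c$, depending on $C_1$, so that $\kappa M\le1$ and $b\kappa M\le\lambda^4/4$. On $[0,M]$ we then have
$$1\le m\le2,\qquad \kappa/2\le m'\le\kappa,\qquad m''=-\kappa/(2M).$$

Let $v=P_1f$ and $Z=v^qm(U)$. Then $Z-f^q\in H$. Test $L_1v=0$ with $v^{q-1}m(U)\psi$, and test $L_0U=V$ with $v^qm'(U)\psi$. This gives
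$$\begin{aligned}\int A_0\nabla Z\cdot\nabla\psi={}&\int\psi v^q\Big[m'V+q(1-q)m\,A_1\xi\cdot\xi-m''A_0\nabla U\cdot\nabla U\\&\qquad\quad-qm'\big(A_1\xi\cdot\nabla U+A_0\nabla U\cdot\xi\big)\Big]-q\int v^qm\,E\xi\cdot\nabla\psi.\end{aligned}$$
The mixed term in the bracket has absolute value at most
$$\frac{2q\kappa}\lambda|\xi||\nabla U|\le\frac\lambda2q(1-q)|\xi|^2+\frac{2b\kappa^2}{\lambda^3}|\nabla U|^2,$$
and $2b\kappa^2/\lambda^3\le\lambda\kappa/(2M)$. By Lemma 1, therefore,
$$\int A_0\nabla Z\cdot\nabla\psi\ge\frac\kappa2J+\frac\lambda2q(1-q)I-Cq\sqrt{IJ}\ge\Big(\frac\kappa2-C'b\Big)J,$$
where $C'$ does not depend on $C_1$. Take $C_1=2C'$. Then (2.1) gives $\langle Z-P_0(f^q)\rangle_\rho\ge0$. Letting $\rho\to0$ and using $m(t)\le1+\kappa t$ proves (2.6).

For (d), part (c) gives $M_1\le CM_0e^{CM_0}$. Part (a), applied in both directions, gives mutual absolute continuity. Now apply (2.6) with the operators interchanged and with $b(1+b)M_1=c$. Then $bU_1\le c$ and
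$$1/q=1+1/b\le1+C(\sqrt{M_1}+M_1)\le\nu.$$
Jensen's inequality finishes the proof. ∎

## 3. No connectivity: proof of Theorem D

Put $\Delta_Y=B(Y,2\delta(Y))\cap\partial\Omega$. We use two standard consequences of the CDC, neither of which needs connectivity (see [HKM, CHPM]).

First, if $u$ is a solution in $T(Q,r)$ that vanishes continuously on $\Delta(Q,r)$, then
$$|u(Y)|\lesssim(|Y-Q|/r)^\alpha\sup_{T(Q,r)}|u|\qquad(Y\in T(Q,r)).\tag{3.1}$$
Second, $\omega^Y(\Delta_Y)\gtrsim1$. By the maximum principle this gives
$$G(X,Y)\lesssim\delta(Y)^{2-n}\omega^X(\Delta_Y)\qquad\text{if }|X-Y|\ge\delta(Y)/10.\tag{3.2}$$

We also use Carleson's embedding: for a Carleson measure $\mu$ and $F\ge0$ with bounded support,
$$\int F\,d\mu\lesssim\|\mu\|_{\rm Carleson}\int\mathcal NF\,d\sigma.\tag{3.3}$$
This needs only Ahlfors regularity. Indeed, if $F(Y)>\tau$ and $y$ is a nearest boundary point, then $\Delta(y,\delta(Y))\subset\{\mathcal NF>\tau\}$. Now apply Vitali's lemma to the balls $B(y,2\delta(Y))$.

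We claim that
$$M_0\lesssim\|a\|_\sigma^2.\tag{3.4}$$
Given this, Theorem C(d) yields $|P_1f|\le C(P_0|f|^\nu)^{1/\nu}$ pointwise. Applying $(D)_p$ to $|f|^\nu$ then proves Theorem D.

To prove (3.4), note that $(D)_p$ gives $|P_0f(X)|\lesssim\delta(X)^{-(n-1)/p}\|f\|_{L^p(\sigma)}$. Hence $\omega_0^X=k^X\sigma$ on $\partial\Omega$, with
$$\|k^X\|_{L^{p'}(\sigma)}\lesssim\delta(X)^{-(n-1)/p}.$$

Let $B$ be a ball of radius $R$ centred on $\partial\Omega$, and let $F=\delta^{-1}G_0(X,\cdot)\,1_{B\setminus B(X,\delta(X)/2)}$. By (3.2), $\mathcal NF\lesssim1_{3B}\,\mathcal Mk^X$, where $\mathcal M$ is the Hardy–Littlewood maximal operator on $\partial\Omega$. Also, the integral of $G_0(X,\cdot)V$ over $B(X,\delta(X)/2)$ is $\lesssim\|E\|_\infty^2\lesssim\|a\|_\sigma^2$. So (3.3) and Hölder's inequality give
$$\int_{B\cap\Omega}G_0(X,\cdot)V\lesssim\|a\|_\sigma^2\Big(1+\big(R/\delta(X)\big)^{(n-1)/p}\Big)\qquad(X\in\Omega).\tag{3.5}$$

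Now fix $X$, let $x$ be a nearest boundary point, and put $B_j=B(x,2^j\delta(X))$. By (3.5), the ball $B_3$ contributes $\lesssim\|a\|_\sigma^2$ to $U_0(X)$.

For $j\ge3$ and compact $K\subset\Omega$, let $u_j$ be the $G_0$-potential of $V1_{K\cap B_{j+1}\setminus B_j}$. Extended by zero, $u_j$ is a nonnegative subsolution in $B_j$. Moser's estimate and (3.5) give
$$\sup_{B_{j-1}}u_j\lesssim\Big(\frac1{|B_j|}\int_{B_j}u_j^{1/(n-1)}\Big)^{n-1}\lesssim\|a\|_\sigma^2.$$
In the last step we used that the average of $(R/\delta)^{1/p}$ over a boundary ball of radius $R$ is bounded. This holds by Ahlfors regularity, since $p>1$.

By (3.1), $u_j(X)\lesssim2^{-j\alpha}\|a\|_\sigma^2$. Summing over $j$ and letting $K\uparrow\Omega$ proves (3.4). ∎

## 4. Uniform domains: proof of Theorem A

Normalize $\delta(X_0)=1$, so that $\operatorname{diam}\Omega\approx1$.

### 4.1. Standard facts

Besides (3.1) and (3.2), we use the following facts. They hold for every operator and its adjoint, with $\omega=\omega^{X_0}$ and a structural constant $C_0\ge2$. For this generality see the preliminary sections of [AHMT, CDMT], and [LS] for (F4).

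**(F1)** The measure $\omega$ is doubling. Also $\omega^Y(\Delta(Q,r))\gtrsim1$ if $\delta(Y)\approx|Y-Q|\approx r$.

**(F2)** For all $Y$, $G(X_0,Y)\gtrsim\delta(Y)^{2-n}\omega(\Delta_Y)$. For $Y\in T(Q,s)$ and $s\le1/4$, $G(X_0,Y)\lesssim s^{2-n}\omega(\Delta(Q,s))$.

**(F3) Change of pole.** If $F\subset\Delta=\Delta(Q,r)$ is Borel and $X,X'\notin B(Q,C_0r)$, then $\omega^X(F)/\omega^X(\Delta)\approx\omega^{X'}(F)/\omega^{X'}(\Delta)$.

**(F4) Boundary Harnack principle.** Let $r\le c$. If $u,v\ge0$ are solutions in $T(Q,C_0r)$ that vanish continuously on $\Delta(Q,C_0r)$, then $u(Y)v(Y')\lesssim u(Y')v(Y)$ for $Y,Y'\in T(Q,r)$.

From (F1) and (F3) we get
$$\omega^Y(\Delta(Q,r))\lesssim\frac{\omega(\Delta(Q,r))}{\omega(\Delta(Q,s))}\qquad(r\le s,\ Y\in\Omega\setminus B(Q,s)).\tag{4.1}$$
From the definition of $\eta$ we get
$$\eta(Q',r')\le C_N\,\eta(Q,r)\qquad\text{if }B(Q',r')\subset B(Q,Nr).\tag{4.2}$$
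We take $\beta=\alpha/2$, where $\alpha$ is small enough for (3.1) and for Lemma 3 below.

### 4.2. Two lemmas

**Lemma 2.** *We have $\|E\|_{L^\infty(T(Q,s))}\lesssim\gamma(Q,4s)$. Also $U_0(X)\le C_N\,\eta(Q,r)^2$ for $X\in T(Q,Nr)$.*

*Proof.* Let $B$ be the Whitney ball at $Y\in T(Q,s)$, and let $y$ be a nearest boundary point to $Y$. Then $B\subset B(y,2\delta(Y))\subset B(Q,4s)$. By (F1) and (F2),
$$\int_BG_0(X_0,\cdot)V\gtrsim\|E\|_{L^\infty(B)}^2\,\omega_0(\Delta(y,2\delta(Y))).$$
This proves the first claim.

For the second, let $d=\delta(X)$ and let $x$ be a nearest boundary point to $X$. By the first claim, $B(X,d/2)$ contributes $\lesssim\gamma(x,12d)^2$ to $U_0(X)$.

Now let $R=|X-Y|\ge d/2$, so that $\delta(Y)\le3R$. For any $X'$ with $|X'-Y|\ge R/2$, (3.2) and (F2) give
$$G_0(X',Y)\lesssim\delta(Y)^{2-n}\omega_0^{X'}(\Delta_Y)\lesssim\delta(Y)^{2-n}\frac{\omega_0(\Delta_Y)}{\omega_0(\Delta(x,R))}\lesssim\frac{G_0(X_0,Y)}{\omega_0(\Delta(x,R))}.$$
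The middle inequality follows from (4.1) and doubling if $\delta(Y)\le R/12$, and from doubling alone otherwise.

This bound applies to $X'=X$. When $R\ge8d$, it applies to every $X'\in T(x,R/4)$. So (3.1) gives, in all cases,
$$G_0(X,Y)\lesssim\Big(\frac dR\Big)^\alpha\frac{G_0(X_0,Y)}{\omega_0(\Delta(x,R))}.$$
Integrating against $V$ over the annuli $R\approx2^kd$, we obtain
$$U_0(X)\lesssim\sum_{k\ge0}2^{-k\alpha}\gamma(x,2^kd)^2\le\eta(x,d)^2.$$
Now use (4.2). ∎

In particular $M_0\lesssim\gamma_*^2<\infty$. By Theorem C(d), $h$ exists and is positive $\omega_0$-almost everywhere.

Call $\chi$ a *cutoff for* $\Delta=\Delta(Q,r)$ if $\chi\in C_c^\infty(B(Q,r))$, $0\le\chi\le1$, and $\chi=1$ on $B(Q,r/2)$. The next lemma is a form of the classical Hölder continuity of kernel functions.

**Lemma 3.** *Let $L$ be any operator and $\chi$ a cutoff for $\Delta=\Delta(Q,r)$. Let $g$ be smooth, with $|g|\le\chi$ and $\int g\,d\omega=0$. Then*
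$$\sup_{\Omega\setminus B(Q,s)}|Pg|\lesssim\Big(\frac rs\Big)^\alpha\frac{\omega(\Delta)}{\omega(\Delta(Q,s))}\qquad(r\le s\le1).$$

*Proof.* Let $v=P\chi>0$ and $\Omega_s=\Omega\setminus B(Q,s)$. We claim that there is a structural $N$ with the following property. If $r\le s\le c/N$, and $w$ is a linear combination of $Pg$ and $v$ that is nonnegative in $\Omega_s$, then
$$\sup_{\Omega_{Ns}}w/v\le C\inf_{\Omega_{Ns}}w/v.$$

Both functions vanish on $\partial\Omega\setminus B(Q,r)$. By the maximum principle, it suffices to compare values on $\Omega\cap\partial B(Q,Ns)$. By (F4), each such value is comparable to the value at a point of $B(Q,2Ns)$ with $\delta\gtrsim Ns$. Any two such points are joined by a Harnack chain of bounded length inside $\{\delta\ge c'Ns\}$, where $c'$ is independent of $N\ge2$. For $N>1/c'$ the chain lies in $\Omega_s$. This proves the claim.

Apply the claim to $Pg-(\inf_{\Omega_s}Pg/v)\,v$ and to $(\sup_{\Omega_s}Pg/v)\,v-Pg$. It follows that the oscillation of $Pg/v$ drops by a fixed factor from $\Omega_s$ to $\Omega_{Ns}$. Since $|Pg/v|\le1$, its oscillation on $\Omega_s$ is $\lesssim(r/s)^\alpha$.

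The ratio vanishes at $X_0\in\Omega_s$, so $|Pg|\lesssim(r/s)^\alpha v$ on $\Omega_s$. Finally $v(Y)\le\omega^Y(\Delta)$, and (4.1) applies. ∎

### 4.3. The linear estimate

**Proposition 4.** *For every $\Delta=\Delta(Q,r)$,*
$$\frac1{\omega_0(\Delta)}\int_\Delta\Big|\frac h{h_\Delta}-1\Big|\,d\omega_0\lesssim\eta(Q,r).$$

*Proof.* The left side is the total variation norm of $\omega_1|_\Delta/\omega_1(\Delta)-\omega_0|_\Delta/\omega_0(\Delta)$. It is at most $2$, so we may assume $\eta=\eta(Q,r)\le1$.

Let $r_0$ be a small structural constant. If $r\ge r_0$, then $\omega_i(\Delta)\gtrsim1$. Pinsker's inequality, Theorem C(a) and Lemma 2 give
$$\|\omega_1-\omega_0\|^2\le2D(\omega_0\|\omega_1)\lesssim U_0(X_0)\lesssim\eta^2,$$
which settles this case. Assume from now on that $r<r_0$.

Let $A_t=A_0+tE$ for $0\le t\le1$, with corresponding $P_t$, $\omega_t$ and $\mathcal G_t=G_t(X_0,\cdot)$. For a cutoff $\chi$ for $\Delta$ and a smooth $f$ with $0\le f\le\chi$, set
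$$\Psi(t)=\frac{\int f\,d\omega_t}{\int\chi\,d\omega_t}.$$
It suffices to prove $|\Psi(1)-\Psi(0)|\lesssim\eta$. Indeed, we may then take $f=\chi\varphi$, let $\chi\uparrow1_{B(Q,r)}$, and take the supremum over smooth $0\le\varphi\le1$. By (2.2) we may assume that $E$ has compact support, since truncation does not increase $\gamma$.

**Step 1: the derivative.** Fix $t$ and let $g=f-\Psi(t)\chi$ and $u=P_tg$. Then $|g|\le\chi$ and $\int g\,d\omega_t=0$. Apply (2.1) for $L_t$ to $P_{t'}g-u$ and let $\rho\to0$, using (2.4) near the pole. We get
$$\big(\Psi(t')-\Psi(t)\big)\int\chi\,d\omega_{t'}=\int g\,d\omega_{t'}=(t-t')\int E\nabla P_{t'}g\cdot\nabla\mathcal G_t.$$
As $t'\to t$, we have $\nabla P_{t'}g\to\nabla u$ in $L^2$, and (2.4) controls the pole uniformly. Hence
$$\Psi'(t)\int\chi\,d\omega_t=-\int E\nabla u\cdot\nabla\mathcal G_t.\tag{4.3}$$
By doubling, $\int\chi\,d\omega_t\gtrsim\omega_t(\Delta)$. It remains to show that
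$$\int_\Omega|E||\nabla u||\nabla\mathcal G_t|\lesssim\eta\,\omega_t(\Delta).\tag{4.4}$$

**Step 2: transfer of the local Carleson bound to $L_t$.** We claim that
$$\int_{T(Q,5r)}\mathcal G_tV\lesssim\eta^2\,\omega_t(\Delta).\tag{4.5}$$
Put $R=5C_0r$ and $E'=E1_{B(Q,R)}$. The corresponding function $V'$ satisfies $V'\le V$, equals $V$ on $T(Q,5r)$, and vanishes outside $T(Q,2R)$.

By Lemma 2, the $G_0$-potential of $V'$ is $\lesssim\eta^2$ on $\operatorname{supp}V'$. By the maximum principle, the same bound holds on all of $\Omega$. Let $G_t'$ be the Green function of $A_0+tE'$. Apply Theorem C(c) to the pair $A_0,\ A_0+tE'$, and cancel the factor $t^2$. Since $\eta\le1$, we obtain
$$\sup_X\int G_t'(X,\cdot)V'\lesssim\eta^2.$$

Choose $X_*$ with $\delta(X_*)\ge2R$ and $|X_*-Q|\lesssim r$. The functions $\mathcal G_t$ and $G'_t(X_*,\cdot)$ solve the same adjoint equation in $T(Q,R)$. At a corkscrew point for $\Delta$, the first is $\lesssim r^{2-n}\omega_t(\Delta)$ and the second is $\gtrsim r^{2-n}$. By (F4),
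$$\mathcal G_t\lesssim\omega_t(\Delta)\,G_t'(X_*,\cdot)\quad\text{on }T(Q,5r).$$
This proves (4.5).

**Step 3: the integral near $\Delta$.** Apply (2.1) to $P_t(g^2)-u^2$ and use Fatou's lemma. This gives
$$2\lambda\int\mathcal G_t|\nabla u|^2\le\int g^2\,d\omega_t\le\omega_t(\Delta).$$
By Cauchy–Schwarz, (2.3) and (4.5),
$$\int_{T(Q,4r)}|E||\nabla u||\nabla\mathcal G_t|\lesssim\omega_t(\Delta)^{1/2}\Big(\int_{T(Q,5r)}\mathcal G_tV\Big)^{1/2}\lesssim\eta\,\omega_t(\Delta).$$

**Step 4: the integral away from $\Delta$.** Let $s=2^kr$ with $k\ge2$ and $s\le1/16$. Put $S=T(Q,2s)\setminus T(Q,s)$ and $S^*=T(Q,4s)\setminus T(Q,s/2)$. Both $u$ and $\mathcal G_t$ vanish on $\partial\Omega\cap\overline{S^*}$. The boundary Caccioppoli inequality, Lemma 3 and (F2) give
$$\int_S|\nabla u||\nabla\mathcal G_t|\lesssim s^{n-2}\sup_{S^*}|u|\,\sup_{S^*}\mathcal G_t\lesssim2^{-k\alpha}\omega_t(\Delta).$$
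On $S$ we have $|E|\lesssim\gamma(Q,2^{k+3}r)$ by Lemma 2. So these annuli together contribute $\lesssim\eta\,\omega_t(\Delta)$.

On $\Omega\setminus B(Q,1/16)$ we have $|E|\lesssim\gamma(Q,C)$. By Caccioppoli's inequality, (2.4) at $X_0$, and Lemma 3,
$$\int_{\Omega\setminus B(Q,1/16)}|\nabla u||\nabla\mathcal G_t|\lesssim\sup_{\Omega\setminus B(Q,1/32)}|u|\lesssim r^\alpha\omega_t(\Delta).$$
Since $r^\alpha\gamma(Q,C)\lesssim\eta$, this completes the proof of (4.4). ∎

### 4.4. Conclusion of the proof

Fix $\Delta=\Delta(Q,r)$ and $\eta=\eta(Q,r)$.

**The case $\eta\le c$.** We use the John–Nirenberg stopping time argument with Christ's dyadic cubes [Ch] for the doubling measure $\omega_0$. Write $h_S=\omega_1(S)/\omega_0(S)$. Up to a null set, cover $\Delta$ by boundedly many cubes of side length $\approx r$ that meet $\Delta$. Call these the top cubes.

Let $\Delta'$ be a surface ball in a fixed dilate of $B(Q,r)$. Suppose $S\subset\Delta'$ and $\omega_0(S)\gtrsim\omega_0(\Delta')$. For $c$ small, Proposition 4 and (4.2) give
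$$|h_S/h_{\Delta'}-1|\lesssim\eta,\qquad\int_S|h/h_S-1|\,d\omega_0\lesssim\eta\,\omega_0(S).$$
Hence there is $\varepsilon=C\eta\le1/10$ with the following properties:

* each top cube $S$ satisfies $|\log(h_S/h_\Delta)|\le\varepsilon$;
* each subcube $S$ of a top cube satisfies $\int_S|h/h_S-1|\,d\omega_0\le\varepsilon\,\omega_0(S)$;
* each child $S'$ of such an $S$ satisfies $|\log(h_{S'}/h_S)|\le\varepsilon$.

Given $S$, select the maximal subcubes $S'$ with $|h_{S'}/h_S-1|>2\varepsilon$. Their total measure is at most $\omega_0(S)/2$. By maximality, each satisfies $|\log(h_{S'}/h_S)|\le4\varepsilon$. Outside their union, $|\log(h/h_S)|\le4\varepsilon$ almost everywhere. Iterating gives
$$\omega_0\{z\in S:|\log(h(z)/h_S)|>4j\varepsilon\}\le2^{-j}\omega_0(S)\qquad(j\ge1).$$
Summing over the top cubes gives (1.3). Integrating in $\tau$ gives (1.2).

**The case $\eta>c$.** Let $X=X_0$ if $r\ge r_0$, and let $X=X_*$ be as in Step 2 otherwise. By (F1) and (F3), $\omega_i^X\approx\omega_i/\omega_i(\Delta)$ on $\Delta$ for $i=0,1$. Therefore $h/h_\Delta\approx h^X:=d\omega_1^X/d\omega_0^X$ on $\Delta$.

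The left side of (1.2) is thus $\lesssim1+\int|\log h^X|\,d\omega_0^X$. By Theorem C(a) and Lemma 2,
$$\int|\log h^X|\,d\omega_0^X=D(\omega_0^X\|\omega_1^X)+2\int\log^+h^X\,d\omega_0^X\le C\eta^2+2.$$
Since $\eta>c$, this proves (1.2).

Finally, $\eta\lesssim\gamma_*$ always. If $\sup_Q\gamma(Q,s)\to0$, then $\sup_Q\eta(Q,r)\to0$ by dominated convergence. This gives the BMO and VMO statements. ∎

## 5. Proof of Corollary B, and sharpness

Keep the normalization $\delta(X_0)=1$. We first show that $\gamma(Q,s)\lesssim\gamma_\sigma(Q,Cs)$.

Let $B(Q',r')\subset B(Q,s)$, and write $T'=T(Q',r')$ and $\Delta'=\Delta(Q',r')$. The measure $1_{T'}a^2\delta^{-1}dY$ has Carleson norm $\lesssim\gamma_\sigma(Q,3s)^2$. By (3.2), (3.3), the $B_p$ condition and doubling,
$$\int_{T'\setminus B(X_0,1/2)}G_0(X_0,\cdot)V\lesssim\gamma_\sigma(Q,3s)^2\int_{3\Delta'}\mathcal M(k_01_{3\Delta'})\,d\sigma\lesssim\gamma_\sigma(Q,3s)^2\,\omega_0(\Delta').$$
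The ball $B(X_0,1/2)$ meets $T'$ only if $r'\ge1/2$. In that case $\omega_0(\Delta')\approx1$, and the ball contributes $\lesssim\|E\|_\infty^2\lesssim\gamma_\sigma(Q,Cs)^2$. This proves the claim. Hence $\gamma_*<\infty$ and $\eta\lesssim\eta_\sigma$.

Apply (1.2) to all surface balls in a fixed dilate of $\Delta$, using (4.2). The John–Nirenberg inequality then gives exponential decay of the $\omega_0$-distribution of $\log(h/h_\Delta)$ on $\Delta$, at scale $\eta_\sigma+\eta_\sigma^2$. Since $\omega_0\in A_\infty(\sigma)$, the decay transfers to $\sigma$:
$$\sigma\{z\in\Delta:|\log(h(z)/h_\Delta)|>\tau\}\le C\exp\Big(-\frac{c\tau}{\eta_\sigma+\eta_\sigma^2}\Big)\sigma(\Delta).\tag{5.1}$$
Because $\hat k_1=(h/h_\Delta)\hat k_0$, this gives (1.4).

By Gehring's lemma, $\|\hat k_0\|_{p_1,\Delta}\lesssim1$ for some $p_1>p$. Let $1/p_2=1/p-1/p_1$. If $\eta_\sigma$ is small in terms of $p_2$, then (5.1) gives $\|h/h_\Delta-1\|_{p_2,\Delta}\lesssim\eta_\sigma$. Hölder's inequality now gives (1.5). ∎

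**Sharpness.** Let $\Omega$ be the unit ball, $X_0=0$, $A_0=I$ and $A_t=(1+t\varphi)I$. Here $\varphi\in C_c^\infty(\Omega\cap\{x_1>0\})$ is nonnegative and not identically zero. The computation leading to (4.3) gives
$$\frac d{dt}\Big|_{t=0}\int x_1\,d\omega_t=-\int\varphi\,\partial_1G_0(0,\cdot)>0.$$
So $\|\omega_t-\omega_0\|\gtrsim t$ for small $t>0$. For the pair $(A_0,A_t)$ and $\Delta=\partial\Omega$ we have $h_\Delta=1$ and $\eta\approx\eta_\sigma\approx t$, while
$$\int|\log h|\,d\omega_0\ge\int(1-h)^+\,d\omega_0=\tfrac12\|\omega_t-\omega_0\|\gtrsim t.$$
Thus the linear terms in (1.2), (1.4) and (1.5) cannot be replaced by terms of smaller order. By Pinsker's inequality, $D(\omega_0\|\omega_t)\gtrsim t^2\approx U_0(0)$, so Theorem C(a) also has the optimal order. I do not claim that the term $\eta^2$ in (1.2), or the exponents in Theorems C(d) and D, are optimal for large perturbations.
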